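\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\pIG}{\mathrm{pIG}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\Emb}{Emb}
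\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Embbar}{\overline{Emb}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title[Embedding spaces of arbitrary compact manifolds]{Rational models for embedding spaces of arbitrary compact manifolds in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational homotopy type of the components of the space of embeddings modulo immersions of a compact manifold in $\R^n$, for every manifold of handle dimension at most $n-3$ and every immersion. The answer is a hairy graph complex with a curved $L_\infty$-structure, built from the rational homotopy type of the thickening and its boundary. This removes the codimension two immersion hypothesis from the theorem of Fresse, Turchin and Willwacher. Their formula stays valid when one characteristic class of the normal bundle vanishes, and it fails for $\CP^2$ in $\R^7$.
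\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a compact smooth manifold, possibly disconnected and with boundary, and fix an immersion $i\colon M\looparrowright\R^n$. The space of embeddings modulo immersions is
\[
\Embbar(M,\R^n)=\mathrm{hofiber}_i\bigl(\Emb(M,\R^n)\to\Imm(M,\R^n)\bigr).
\]
Fresse, Turchin and Willwacher \cite{FTW} described its components rationally by an $L_\infty$-algebra $\HGC_{A,n}$ of graphs whose hairs are decorated by a Sullivan model $A$ of $M$. They need two hypotheses. The first, that $M$ has handle dimension at most $n-3$, makes the Goodwillie--Weiss tower converge. The second is that $i$ \emph{factors through an immersion in $\R^{n-2}$}, which allows them to use the relative formality of the little discs operads. The second hypothesis is a real restriction: it excludes $\CP^2$ in $\R^7$ and in $\R^8$, for instance. Abramyan's extension to other targets \cite{A1} assumes that $M$ is parallelized and of codimension at least two.

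In this paper we drop the second hypothesis. Replacing $M$ by the normal disc bundle of $i$ does not change the homotopy type of $\Embbar(M,\R^n)$, as in \cite[Section 1.1]{FTW}. So we may work in codimension zero.

\subsection{Main results}
Throughout, $W$ is a compact $n$-manifold with an immersion in $\R^n$, and with a handle decomposition whose handles have index at most $h\le n-3$. The immersion parallelizes $W$, and so orients $W$ and $\p W$. We write $\Omega$ for rational polynomial forms.

For a finite dimensional graded vector space $V$, put $B=V\oplus V^*[1-n]$. Here the dual of $V^j$ sits in degree $n-1-j$, so evaluation defines a nondegenerate pairing $\langle-,-\rangle$ on $B$.

\begin{defn}\label{def:model}
A \emph{cyclic model} of $(W,\p W)$ consists of the following data.
\begin{enumerate}
\item A $C_\infty$-algebra structure on $B$ which is cyclic for $\langle-,-\rangle$ and has $V$ as a subalgebra.
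\item A weak equivalence between the arrows $V\to B$ and $\Omega(W)\to\Omega(\p W)$, under which the functional $\langle 1,-\rangle$ on $H^{n-1}(B)$ becomes $\lambda\int_{\p W}$ for some $\lambda\in\Q^\times$.
\end{enumerate}
\end{defn}

In Section~\ref{sec:graphs} we define a dg Lie algebra $\fg_V$ of connected graphs with inputs labelled by $V^*$ and outputs labelled by $V$. The unitrivalent trees in a Maurer--Cartan element $Z\in\fg_V$ define a structure as in (1). We call $Z$ a \emph{lift} of that structure. Such a $Z$ gives the space of hairy graphs with hairs in $V$ a curved $L_\infty$-structure, which we denote by $\HGC^Z_{V,n}$. The operation $\ell_r(\Gamma_1,\dots,\Gamma_r)$ glues all inputs of a graph of $Z$ to hairs of $\Gamma_1,\dots,\Gamma_r$, using at least one hair of each. In addition $\ell_1$ splits vertices. The curvature $\ell_0$ is the part of $Z$ without inputs. If $Z$ consists of trees with one output, these are the operations of \cite[Section 3.4]{FTW}.

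Let $\sE$ be the little $n$-discs operad, $\sE^\Q$ its rationalization, and $E_W$ the right $\sE$-module of configurations in $W$.

\begin{thm}\label{thm:main}
The pair $(W,\p W)$ has a cyclic model, and every cyclic model has a lift. For any lift $Z$ of any cyclic model there is a weak equivalence
\[
\Map^h_{\sE}(E_W,\sE^\Q)\simeq\MC_\bullet(\HGC^Z_{V,n}).
\]
\end{thm}

\begin{thm}\label{thm:rat}
The components of $\Embbar(W,\R^n)\simeq\Map^h_\sE(E_W,\sE)$ are nilpotent. The map to $\Map^h_\sE(E_W,\sE^\Q)$ is finite-to-one on $\pi_0$ and is a rationalization on each component.
\end{thm}

With Berglund's description of Maurer--Cartan spaces \cite{Be}, these give the following.

\begin{cor}\label{cor:main}
There is a finite-to-one map
\[
\pi_0\Embbar(W,\R^n)\to\MC(\HGC^Z_{V,n})/{\sim}.
\]
If a component is sent to $x$, then its rational homotopy type is modelled by the positive degree truncation of the twist of $\HGC^Z_{V,n}$ by $x$. In particular its $k$-th rational homotopy group is the $k$-th homology of this twist. The space $\MC_\bullet(\HGC^Z_{V,n})$ depends only on the rational homotopy type of the map $\p W\to W$ and on the fundamental class.
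\end{cor}

Nothing is assumed about fundamental groups, connectedness or formality. We now return to a compact $m$-manifold $M$, not necessarily orientable, immersed with normal bundle $\nu$ of rank $c=n-m$. Put
\[
\kappa=\begin{cases} e(\nu)\in H^c(M;\Q^{\mathrm{or}}), & c\text{ even},\\ p_{(c-1)/2}(\nu)\in H^{2c-2}(M;\Q), & c\text{ odd}.\end{cases}
\]

\begin{thm}\label{thm:kappa}
Assume that $c\ge3$, or that $c=2$ and $M$ has no closed component.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa=0$, then Corollary~\ref{cor:main} holds for $\Embbar(M,\R^n)$ with the undeformed $L_\infty$-algebra $\HGC_{A,n}$ of \cite{FTW}, for any Sullivan model $A$ of $M$.
\item Let $M$ be closed and oriented, with a Poincar\'e duality model $A$. Let $\Delta^{(k)}\colon A\to A^{\otimes k}$ be the transpose of the product, and represent $\kappa$ by a cocycle in $A$. Then one can take $V=A$ and the following operations.
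\begin{itemize}
\item For $c$ even, the $\ell_r$ with $r\ge1$ are those of \cite{FTW}. The curvature is a single edge decorated by $\pm\Delta^{(2)}(\kappa)$.
\item For $c$ odd, the new vertex that joins hairs decorated by $a_1,\dots,a_j$ may carry any odd number $2s+1$ of new hairs. These are decorated by
\[
\pm\Delta^{(2s+1)}\bigl((\kappa/4)^s a_1\cdots a_j\bigr).
\]
All $j,s\ge0$ with $j+2s\ge2$ occur, and $j=0$ gives the curvature.
\end{itemize}
\item The conclusion of (a) is false for $\CP^2\subset\R^7$.
\end{enumerate}
\end{thm}

Part (a) contains the compact case of \cite{FTW}, where the normal bundle of the thickening in $\R^{n-2}$ is trivial. It also covers all closed orientable submanifolds of even codimension $c\geq 4$, since their normal Euler class vanishes, and all immersions of odd codimension with $2n\ge 3m+3$. Part (b) applies to every closed simply connected manifold, by \cite{LS}. For $4$-manifolds in $\R^7$, the Maurer--Cartan equation becomes the equation of Bo\'echat and Haefliger \cite{BH}; see Section~\ref{ss:four}.

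We only treat compact sources. The long embeddings that are also studied in \cite{FTW} are not considered, and we do not determine the image of the map on $\pi_0$.

\subsection{Relation to earlier work}
The comodules of decorated graphs come from Campos--Willwacher \cite{CW}. Their construction by obstruction theory is due to Willwacher \cite{W}, and the description of their morphisms by gluing graphs is developed by Abramyan \cite{A1,A2}. Lemma~\ref{lem:glue} and Propositions~\ref{prop:exist} and~\ref{prop:map} are variants of their results. We prove them in a form that gives the unit no special role, which makes disconnected manifolds harmless. These results yield a graph complex twisted by \emph{some} Maurer--Cartan element. The main new step is to identify this element for every $W$, in Lemma~\ref{lem:loops} and Propositions~\ref{prop:unique} and~\ref{prop:boundary}.

Over $\R$ and for simply connected manifolds, Campos, Idrissi, Lambrechts and Willwacher \cite{CILW} showed that configuration spaces are determined by the homotopy type of $\p W\to W$. Formula \eqref{eq:corolla} below is a relative of their perturbed Lambrechts--Stanley model, and a similar series of odd corollas occurs in \cite{TW}. Proposition~\ref{prop:unique} is a relative form of the uniqueness of cyclic $C_\infty$-structures of Hamilton and Lazarev \cite{HL}. The analogue of Theorem~\ref{thm:rat} in \cite{FTW} is deduced from Mienn\'e's Postnikov theory for operadic bimodules. We give a short direct proof along the same lines.

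\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects what we need about operads and embedding calculus. Section~\ref{sec:graphs} is algebraic: it defines the graph complexes and shows that lifts exist and are unique. Theorems~\ref{thm:main} and~\ref{thm:rat} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:kappa} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
We work over $\Q$. Degrees are cohomological, and homological degree $k$ means degree $-k$. Algebras may be $\mathbb Z$-graded. For a dg commutative algebra $R$ we put $G(R)=\Hom(R,\Omega(\Delta^\bullet))$.

As in \cite[Section 3.2]{FTW}, we encode an $L_\infty$-structure by the power series $\mU(x)=\sum_r\ell_r(x,\dots,x)/r!$, where $x$ has degree zero and coefficients in an arbitrary graded commutative ring. We allow a constant term $\ell_0$. The space $\MC_\bullet$ consists of the zeros of $\mU$ with coefficients in $\Omega(\Delta^\bullet)$.

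Dg Lie algebras have their usual grading, with Maurer--Cartan elements in degree one. We use the Goldman--Millson theorem \cite{DR}: a map of complete positively filtered dg Lie algebras that is a quasi-isomorphism on associated graded objects induces a bijection on gauge classes of Maurer--Cartan elements. If the map is also surjective, every Maurer--Cartan element lifts.

\subsection{Right modules and embedding calculus}
We take $\sE$ to be a cofibrant simplicial operad, nullary operations included. Let $\mD$ be the simplicial category of finite sets with
\[
\mD(S,T)=\coprod_{g\colon S\to T}\ \prod_{t\in T}\sE(g^{-1}t).
\]
A \emph{module} is a simplicial presheaf on $\mD$, and we use the projective model structure. A parallelized $n$-manifold $N$ has a module $E_N$ of framed embeddings of discs in its interior, with $E_N(S)\simeq\Conf_S(N)$ and $E_{\R^n}\simeq\sE$. The operadic description of the Taylor tower \cite{BW,T} and its convergence in handle codimension at least three \cite{GW,GK} give
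\[
\Embbar(W,\R^n)\simeq\Map^h_\sE(E_W,\sE).
\]

Let $X_k=\int^{S\in\mD}X(S)\times S^k$ be the left Kan extension of a module $X$ along the functor from $\mD$ to the category $\Fin$ of finite sets. If $X$ is cofibrant and equivalent to $E_N$, then
\begin{equation}\label{eq:ind}
X_k\simeq N^k,\qquad\text{naturally in }k\in\Fin.
\end{equation}
Indeed, $E_N$ is the homotopy colimit of the representable modules $E_U$, where $U\subset N$ runs over the finite disjoint unions of discs, and the homotopy colimit of the spaces $\pi_0(U)^k\simeq U^k$ is $N^k$. Compare \cite[Section 2.11]{FTW}.

The tensor product $(X\otimes X')(S)=\coprod_{S=S_1\sqcup S_2}X(S_1)\times X'(S_2)$ preserves cofibrant modules, and $E_N\otimes E_{N'}\simeq E_{N\sqcup N'}$.

\subsection{Rational formality}
Let $\Graphs_n$ be Kontsevich's dg Hopf cooperad, with tadpoles and multiple edges allowed \cite[Section 2.9]{FTW}. Its components are Sullivan algebras, and it is quasi-isomorphic to $H(\sE)$ \cite{K2,LV}. Since $\sE$ is rationally formal \cite{FW}, the operad $G(\Graphs_n)$ is a model of $\sE^\Q$. We fix an operad map
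\[
\alpha\colon\sE\to G(\Graphs_n)=:\sE^\Q
\]
which is a rationalization in each arity. Through $\alpha$, the functor $G$ takes dg Hopf $\Graphs_n$-comodules to modules.

\section{Hopf comodules and hairy graph complexes}\label{sec:graphs}

\subsection{Graphs with legs}
Let $V$ be a finite dimensional graded vector space. The space $\Graphs_V(S)$ is spanned by graphs with a set $S$ of external vertices and with unlabelled internal vertices. Any vertex may carry \emph{legs} labelled by $V$. Legs count towards the valence, but they are not edges. Internal vertices are at least trivalent, and every component contains an external vertex. An edge has degree $n-1$, and reversing it gives the sign $(-1)^n$. An internal vertex has degree $-n$, and a leg has the degree of its label. All further signs follow from the Koszul rule.

The product is union along $S$. The differential $d$ contracts an edge between distinct vertices, at least one of which is internal. The cooperad $\Graphs_n=\Graphs_0$ coacts by contracting subgraphs, the legs staying in the first factor. This makes $\Graphs_V$ a dg Hopf comodule: treat legs as edges to additional univalent external vertices and use the identities of $\Graphs_n$.

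The algebra $\Graphs_V(S)$ is free on the internally connected graphs. These include a single leg at an external vertex and a single edge between external vertices. Let $\pIG_V(k)$ be spanned by the \emph{primitive} graphs, that is, the internally connected graphs with $k\ge1$ external vertices, all univalent. Edges at these vertices are called hairs. The space of generators of $\Graphs_V(S)$ is
\begin{equation}\label{eq:gens}
\bigoplus_k\pIG_V(k)\otimes_{\Sigma_k}\Q[S^k].
\end{equation}
The \emph{size} of a graph is its number of edges. The \emph{weight} of a primitive graph with $g$ loops is $g+k-1$. A primitive graph without legs has at most $2g-2+k$ internal vertices, so
\begin{equation}\label{eq:degree}
\deg\Gamma\ge(n-3)(g-1)+(n-2)k.
\end{equation}

\subsection{Hairy graph complexes}
Define
\[
\HGC(U,V)=\prod_{k\ge1}\Hom_{\Sigma_k}\bigl(\pIG_U(k),V^{\otimes k}\bigr).
\]
Its elements are series of connected graphs with inputs labelled by $U^*$ and with at least one output, the outputs being labelled by $V$. Let $\delta$ be the differential that splits internal vertices. The size zero part is $\Hom(U,V)$, and $\HGC(0,V)$ is the space of hairy graphs of \cite{FTW}.

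For $x\in\HGC(U,V)$ of degree zero, define $\phi_x\colon\Graphs_U\to\Graphs_V$ as the transpose of the following operation. Given a graph with legs labelled by $V^*$, take $r\geq 0$ copies of $x$, with coefficient $1/r!$, and match their outputs bijectively with the legs. A hair glued to a leg becomes an edge, a graph of size zero relabels a leg, and the inputs become the new legs. Thus $\phi_x(\Gamma)$ is a finite sum over the ways of cutting pieces out of $\Gamma$ and replacing them by their values under $x$.

Let $\iota$ be the inclusion of $\pIG_U$. Let $\pi\colon\Graphs_V(k)\to V^{\otimes k}$ be the projection onto the graphs without edges and with one leg at each external vertex. Then $\pi\phi_x\iota=x$.

\begin{lemma}\label{lem:glue}
The following hold over any graded commutative coefficient ring.
\begin{enumerate}
\item The map $\phi_x$ is a morphism of graded Hopf comodules.
\item We have $\phi_y\phi_x=\phi_z$ with $z=\pi\phi_y\phi_x\iota$.
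\item The map $d\phi_x-\phi_xd$ is the derivative of $\phi$ at $x$ in the direction $\delta x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coaction is dual to inserting a graph at an external vertex and reconnecting the edges and legs there. Edges and legs are reconnected by the same rule, so insertion commutes with gluing. Each piece that is cut out lies in one internally connected component, and cuts in different components are independent. Hence $\phi_x$ is multiplicative.

(2) Gluing copies of $y$ and then copies of $x$ amounts to gluing the connected components of the graph formed by these copies. These components make up $z$.

(3) A vertex of a glued graph belongs either to the original graph or to one copy of $x$. Splitting it before or after gluing has the same effect.
\end{proof}

Put $\fg_V=\HGC(V,V)$, and define $D_z$ by $\phi_{\id+\epsilon z}=1+\epsilon D_z$, where $\epsilon^2=0$. By the lemma, $D_z$ is a derivation compatible with the coaction, and $\fg_V$ is a dg Lie algebra with
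\[
[D_z,D_{z'}]=D_{[z,z']},\qquad[d,D_z]=D_{\delta z}.
\]
The bracket glues a nonempty set of outputs of one graph to inputs of the other. It is additive for size and for weight, and it respects the filtration by loop order. Let $\fg_V^+$ be the part of positive size.

A Maurer--Cartan element $Z\in\fg_V$ defines a differential $d_Z=d+D_Z$. We write $\Graphs_V^Z$ for the resulting dg Hopf comodule. The size zero part of $Z$ is a differential $d_V$ on $V$. If $Y\in\fg_U$ is a second Maurer--Cartan element, put
\begin{equation}\label{eq:U}
\mU(x)=\pi\,(d_Z\phi_x-\phi_xd_Y)\,\iota,\qquad x\in\HGC(U,V).
\end{equation}
By Lemma~\ref{lem:glue}, the map $d_Z\phi_x-\phi_xd_Y$ is the derivative of $\phi$ in the direction $\mU(x)$. So $\phi_x$ is a chain map if and only if $\mU(x)=0$. As in \cite[Section 3.2]{FTW}, the relations $d_Z^2=0$ and $d_Y^2=0$ say that $\mU$ is a curved $L_\infty$-structure. We denote it by $\HGC^{Y,Z}(U,V)$. For $U=0$ it is complete for the size filtration, and it is the algebra $\HGC^Z_{V,n}$ of the introduction.

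\subsection{Trees}\label{ss:trees}
Let $\ft_V$ be the quotient of $\fg_V$ by the graphs with loops. Let $\fl_V$ be the further quotient spanned by unitrivalent trees modulo IHX. The map $\ft_V\to\fl_V$ is a quasi-isomorphism for each number of inputs and outputs, since the cyclic $L_\infty$ operad resolves the cyclic Lie operad.

Regard an input as a slot for $V$ and an output as a slot for $V^*[1-n]$. Then an element of $\ft_V$ is a function on trees with leaves in $B$, and the bracket contracts two leaves using the pairing. Choosing a root in all possible ways turns a Maurer--Cartan element of $\ft_V$ into a cyclic homotopy commutative structure on $B$ with subalgebra $V$. Homotopy commutative is meant in the sense of \cite[Section 3.4]{FTW}, with one operation for each rooted tree. Passing to $\fl_V$ gives the underlying $C_\infty$-structure.

We need the following form of this dictionary, due to Kontsevich \cite{K1}. Let $L$ be the complete free Lie algebra dual to the Harrison complex of $B$. It has generators $p_i$ dual to $V$ and $q^i$ dual to $V^*[1-n]$. Let $I$ be the closed ideal generated by the $q^i$, and let $\omega=\sum\pm[p_i,q^i]$ be the copairing. Then
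\[
\fl_V\cong\{\xi\in\mathrm{Der}(L)\mid\xi\omega=0,\ \xi I\subset I\}.
\]
Give $p_i$ \emph{height} $1$ and $q^i$ height $2$. The image $\fl_V^+$ of $\fg_V^+$ consists of the derivations that raise height.

The weight zero part $Z_0$ of $Z$ consists of the trees with one output. It is the homotopy commutative structure of $V$. The graphs without cycles span a dg subalgebra
\[
R\subset\Graphs_V^Z(1),
\]
on which only $Z_0$ acts. Its augmentation ideal $\bar R$ is the cobar--bar resolution of $V$. In particular $V\to\bar R$ is a quasi-isomorphism of complexes: contraction of the edge at a univalent root pairs off all other trees.

\subsection{Loops}

\begin{lemma}\label{lem:loops}
Let $Z\in\ft_V$ be a Maurer--Cartan element for which $V$ is weakly equivalent to $\Omega(W)$, and let $g\ge1$. The $g$-loop part of $\fg_V$, with the loop preserving part of $\delta+[Z,-]$ as differential, has no cohomology in degrees $\ge0$.
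\end{lemma}

\begin{proof}
Filter by the number $k$ of outputs. This filtration is complete, so it suffices to treat the associated graded complex. There $k$ is fixed and only $Z_0$ contributes.

A \emph{branch} of a primitive graph is a leg, or a subtree without hairs that is attached to the rest by one edge. Remove the maximal branches and smooth the bivalent vertices. The result is a primitive graph $\Gamma$ without legs, the \emph{core}. Conversely, a graph with core $\Gamma$ is given by an element of $R$ at each internal vertex of $\Gamma$ and a word in $\bar R[1]$ along each edge. Filter again by the number of vertices of the core, which is a finite filtration. Three parts of the differential remain.
\begin{itemize}
\item Contractions and applications of $Z_0$ inside branches give the differential of $R$.
\item Contractions of segments of subdivided edges give bar differentials.
\item Applying $Z_0$ to the end of a subdivided hair gives maps $\bar R[1]^{\otimes j}\otimes V\to V$. The Maurer--Cartan equation for $Z_0$, on trees with one marked leaf, says that these make $V$ an $A_\infty$-module over $R$.
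\end{itemize}
Let $N_\Gamma(R)$ be the tensor product of one copy of $R$ for each internal vertex, joined by a two-sided normalized bar construction for each internal edge. The hairs make it an $R^{\otimes k}$-module, and the words along the hairs form its bar resolution. So the summand belonging to $\Gamma$ consists of the invariants of a finite group in
\begin{equation}\label{eq:rhom}
\RHom_{R^{\otimes k}}\bigl(N_\Gamma(R),V^{\otimes k}\bigr),
\end{equation}
with degrees lowered by $\deg\Gamma$.

The complex \eqref{eq:rhom} is invariant under quasi-isomorphisms of $R$. We have $R\simeq\Q\times\Omega(W)$, and this is equivalent to a finite product of non-negatively graded algebras $A_j$ with $A_j^0=\Q$. The internal part of $\Gamma$ is connected, and derived tensor products of different factors vanish. Hence $N_\Gamma(R)\simeq\prod_jN_\Gamma(A_j)$.

The augmentation ideal of $A_j$ lies in positive degrees. So the normalized bar resolution of $N_\Gamma(A_j)$ over $A_j^{\otimes k}$ has generators in degrees $\ge0$. The cohomology of $V^{\otimes k}$ lies in degrees $\le kh$, and therefore so does that of \eqref{eq:rhom}. Finally \eqref{eq:degree} gives
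\[
kh-\deg\Gamma\le-(n-3)(g-1)-(n-2-h)k<0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lift}
Every cyclic model of $(W,\p W)$ has a lift. Two lifts whose images in $\fl_V$ are gauge equivalent under $\fl_V^+$ are gauge equivalent under $\fg_V^+$.
\end{cor}

\begin{proof}
Apply the Goldman--Millson theorem to $\ft_V^+\to\fl_V^+$, twisted by $d_V$ and filtered by height. This proves both claims modulo loops. Now argue by induction on the loop order $g$. The obstructions to existence and to uniqueness lie in $H^2$ and $H^1$ of the complex of Lemma~\ref{lem:loops}, so they vanish.
\end{proof}

\subsection{Uniqueness of cyclic models}

\begin{prop}\label{prop:unique}
Consider two cyclic models on $V=H(W)$ with $d_V=0$. Suppose that their weak equivalences induce the identity on $V$ and have the same constant $\lambda$. Then they are gauge equivalent under $\fl_V^+$.
\end{prop}

\begin{proof}
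Let $Q$ and $Q'$ be the corresponding differentials on $L$. Their linear parts send each $p_i$ into the span of the $q^j$ and kill the $q^j$.

\emph{Step 1: an isomorphism.} In the model category of conilpotent Lie coalgebras \cite{V}, each arrow $V\to B$ gives a cofibration between fibrant objects. So the weak equivalence between the two arrows is represented by a strictly commutative square. Dually, we get a map $F\colon L\to L$ with $FI\subset I$ and $FQ=Q'F$.

Its linear part induces the identity on $V$. On $B/V$ it induces an $H(W)$-linear map that preserves $\langle1,-\rangle$. By cyclicity, $\langle v,b\rangle=\langle1,vb\rangle$ for $v\in V$ and $b\in B/V$, so this map is the identity too. Thus $F-1$ raises height. The element $\theta=F\omega-\omega$ is a $Q'$-cycle of height at least $4$ in the closed ideal $I_2=[L,I]$. In particular $\theta$ has no terms $[p_i,q^j]$.

\emph{Step 2: $\theta$ is a boundary in $I_2$.} The reduced bar complex of a unital algebra, regarded as a non-unital algebra, is contractible. The Harrison complex is a direct summand of it. Since $H(B)$ and $H(V)$ are unital, the word length spectral sequence shows that $L$ and $L/I$ are acyclic. So $I$ is acyclic, and
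\[
\theta=Q'(q+\beta)
\]
with $\beta\in I_2$ and $q$ a linear combination of the $q^j$. Neither $\theta$ nor $Q'\beta$ has terms $[p_i,q^j]$. The terms of this type in $Q'q$ form the functional $(v,b)\mapsto q(vb)$ on $V\otimes B/V$. Taking $v=1$ shows that $q=0$.

\emph{Step 3: Moser's argument.} Put $\omega_t=\omega+t\theta$. Every element of $I_2$ of height $3+s$ has the form $\xi\omega$ for a derivation $\xi$ of height $s\ge0$ that preserves $I$. This holds because $\xi p_i\in L$ and $\xi q^i\in I$ can be chosen freely. By induction on height we find such derivations $\xi_t$, polynomial in $t$ in each height, with $\xi_t\omega_t=\beta$.

The derivation $\eta_t=[Q',\xi_t]$ raises height, preserves $I$, commutes with $Q'$, and satisfies $\eta_t\omega_t=\theta$. Solve $\dot T_t=\eta_tT_t$ with $T_0=1$. Then $T_t$ commutes with $Q'$ and $T_t\omega=\omega_t$. So $T_1^{-1}F$ fixes $\omega$, preserves $I$, and intertwines $Q$ and $Q'$. Its logarithm lies in $\fl_V^+$ and is the required gauge equivalence.
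\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Realizations}
Let $X$ be a cofibrant model of $E_N$, where $N$ is parallelized and $H(N)$ is finite dimensional. A module map $X\to G(\Graphs_U^Y)$ is the same as a family of dg algebra maps
\[
\Phi\colon\Graphs_U^Y(S)\to\Omega(X(S))
\]
that takes the coaction, followed by $\alpha$, to the pullback along the action. We call such a family a \emph{morphism}. For a \emph{graded morphism} we do not require compatibility with the differentials.

Let $\mN_p\subset\Graphs_U^Y$ be the subalgebra generated by the internally connected graphs of size at most $p$, and let $\mN_{-1}=\Q$. These are dg subcomodules. Put
\[
K_p(X)=\prod_k\Hom_{\Sigma_k}\bigl(\pIG_U(k)_{\text{size }p},\,\Omega(X_k)\bigr),
\]
with the differential $\p$ induced by $d_U$ and the de Rham differential.

\begin{lemma}\label{lem:ext}
Every graded morphism on $\mN_{p-1}$ extends to $\mN_p$, also relative to any cofibration into $X$. The extensions form a torsor under $K_p^0(X)$. If $\Phi$ is a graded morphism on $\mN_p$ and a chain map on $\mN_{p-1}$, then its error $e(\Phi)=d\Phi-\Phi d_Y$ is an element of $K_p^1(X)$. Moreover $e(\Phi+\beta)=e(\Phi)+\p\beta$.
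\end{lemma}

\begin{proof}
A graded morphism on a cell $\mD(-,S)\times\Delta^j$ is a map of graded algebras into $\Omega(\Delta^j)$. It extends because $\mN_p(S)$ is free over $\mN_{p-1}(S)$ and $\Omega(\Delta^j)\to\Omega(\p\Delta^j)$ is onto.

The coaction along $g\colon S\to T$ sends a generator $\Gamma$ of size $p$ to $g_*\Gamma\otimes1$ plus terms whose first factor lies in $\mN_{p-1}$. Here $g_*$ acts on the factor $\Q[S^k]$ in \eqref{eq:gens}. So the difference of two extensions assigns to each primitive graph a family of forms $\beta_f\in\Omega(X(S))$, indexed by $f\in S^k$, such that the action along $g$ pulls $\beta_f$ back to $\beta_{gf}$. Such a family is a form on $X_k$.

The same reasoning applies to the error, which is a derivation along $\Phi$, compatible with the coaction, and zero on $\mN_{p-1}$. The last formula holds because $d_Y$ agrees with $d_U$ on generators of size $p$, modulo $\mN_{p-1}$.
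\end{proof}

On legs, a morphism $\Phi$ on $\Graphs_V^Z$ restricts to a chain map $\Phi_0\colon V\to\Omega(X_1)$. We call $\Phi$ a \emph{realization} of $Z$ if $\Phi_0$ is a quasi-isomorphism. In that case \eqref{eq:ind} shows that the products $V^{\otimes k}\to\Omega(X_k)$ are quasi-isomorphisms. So for any $U$ we get a quasi-isomorphism
\begin{equation}\label{eq:layer}
\Phi_0\colon\HGC(U,V)_{\text{size }p}\xrightarrow{\sim}K_p(X),
\end{equation}
where the source has the differential induced by $d_U$ and $d_V$.

\begin{prop}\label{prop:exist}
For $V=H(N)$ there is a Maurer--Cartan element $Z\in\fg_V^+$ with a realization on $X$.
\end{prop}

\begin{proof}
Choose cocycle representatives $\Phi_0$. Suppose that $Z$ is defined in sizes less than $p$ and that $\Phi$ is defined on $\mN_{p-1}$, with $d_Z^2=0$ and $d\Phi=\Phi d_Z$ there. Then $d_Z^2=D_u$, where $u=\delta Z+\frac12[Z,Z]$ has no terms of size less than $p$.

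Extend $\Phi$ to a graded morphism on $\mN_p$, with error $e$. The identity $de+ed_Z=-\Phi d_Z^2$ gives $\p e=-\Phi_0u_p$. So $(u_p,e)$ is a cocycle in the cone of \eqref{eq:layer}. Adding a term $z$ of size $p$ to $Z$, and $\beta\in K_p^0(X)$ to $\Phi$, changes this pair by $(0,\p\beta-\Phi_0z)$. These are exactly the coboundaries of the cone, because $d_V=0$. The cone is acyclic, so $u_p=0$ and we can make $e$ zero.
\end{proof}

\begin{prop}\label{prop:map}
Let $\Phi$ be a realization of $Z$, and let $Y\in\fg_U$ be any Maurer--Cartan element. Then $x\mapsto\Phi\phi_x$ is a weak equivalence
\[
\MC_\bullet\bigl(\HGC^{Y,Z}(U,V)\bigr)\to\Map\bigl(X,G(\Graphs_U^Y)\bigr).
\]
The target is the derived mapping space.
\end{prop}

\begin{proof}
The algebras $\Graphs_U^Y(S)$ are cofibrant by the size filtration, so the module $G(\Graphs_U^Y)$ is fibrant. Let $M_p=\Map(X,G(\mN_p))$. Let $\widetilde M_p$ be the simplicial set of graded morphisms on $\mN_p$ that are chain maps on $\mN_{p-1}$. By Lemma~\ref{lem:ext}, the map $\widetilde M_p\to M_{p-1}$ is a trivial fibration and a torsor under $K_p^0(X\times\Delta^\bullet)$.

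The error is a cocycle because $d_Y^2=0$. So it defines a map from $\widetilde M_p$ to the simplicial group $Z^1_\bullet$ of $1$-cocycles in $K_p(X\times\Delta^\bullet)$. This map is equivariant along the Kan fibration $\p\colon K^0_p(X\times\Delta^\bullet)\to Z^1_\bullet$, so it is itself a Kan fibration. Its fiber over $0$ is $M_p$. Hence $M_p\to M_{p-1}$ is a fibration, and there is a homotopy fiber sequence
\[
M_p\to\widetilde M_p\to Z^1_\bullet,\qquad\widetilde M_p\simeq M_{p-1},\qquad\pi_jZ^1_\bullet=H^{1-j}(K_p(X)).
\]

The source has a tower of the same kind. Its $p$-th stage consists of the solutions of $\mU(x)=0$ in sizes at most $p$. The role of the error is played by the size $p$ part of $\mU(x)$, and that of $K_p(X)$ by the source of \eqref{eq:layer}. The map $x\mapsto\Phi\phi_x$ respects these sequences and induces \eqref{eq:layer} on their bases. By induction it is a weak equivalence at each stage, and hence in the limit.
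\end{proof}

\subsection{The boundary}

\begin{prop}\label{prop:boundary}
For $N=W$, the element $Z$ of Proposition~\ref{prop:exist} is a lift of a cyclic model of $(W,\p W)$.
\end{prop}

\begin{proof}
Take $X$ fibrant and cofibrant. Let $C\cong\p W\times\R$ be an open collar. Apply Proposition~\ref{prop:exist} to $C$, obtaining $Z'$ on $V'=H(\p W)$ and a realization $\Phi'$ on a module $X'$.

\emph{Step 1: the collar embedding in terms of graphs.} Disjoint union of graphs is dual to maps
\[
\Graphs^{Z+Z'}_{V\oplus V'}(S_1\sqcup S_2)\to\Graphs_V^Z(S_1)\otimes\Graphs_{V'}^{Z'}(S_2).
\]
These respect products and coactions. They respect the differentials because the outputs of $Z$ can only be glued to legs from $V$, and likewise for $Z'$. Composing with $\Phi\otimes\Phi'$ gives a realization $\Phi''$ of $Z+Z'$ on $X\otimes X'$.

Shrinking $W$ away from the collar gives a framed embedding of $W\sqcup C$ in $W$, and hence a map $\mu\colon X\otimes X'\to X$. By Proposition~\ref{prop:map} there is a Maurer--Cartan element $x\in\HGC^{Z,Z+Z'}(V,V\oplus V')$ and a homotopy
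\begin{equation}\label{eq:htpy}
\Phi''\phi_x\simeq\mu^*\Phi .
\end{equation}
The restriction of $\mu$ to $X$ is homotopic to the identity. By the same proposition, the image of $x$ in $\MC_\bullet(\HGC^{Z,Z}(V,V))$ lies in the component of $\id$. Paths lift along this projection. Indeed, one lifts size by size, and the obstructions lie in complexes of forms on $\Delta^1$ that vanish at one end, which are acyclic. So we may assume that $x=\id+x'$, where every graph in $x'$ has an output in $V'$.

\emph{Step 2: a morphism $B\to V'$.} Let $f$ be the part of $x'$ consisting of trees with exactly one output in $V'$. Taking this output as the root, we view $f$ as a $V'$-valued function on rooted trees with leaves in $B$.

Consider the component of $\mU(x)=0$ on trees with exactly one output in $V'$. A term involving $Z$ contains exactly one copy of $f$, joined to $Z$ along one edge. In a term involving $Z'$, a tree of $Z'_0$ has each input glued to the root of a copy of $f$. So the equation reads
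\[
\delta f+[Z,f]+\sum_{r}\tfrac1{r!}Z'_0(f,\dots,f)=0,
\]
where the bracket is taken modulo loops and inserts the operations of $B$ at the leaves of $f$. This is the equation for an $\infty$-morphism $f\colon B\to V'$ of homotopy commutative algebras \cite[Section 3.4]{FTW}.

The restriction $f|_V$ is the $\infty$-morphism that $\phi_x$ induces on the algebras $R$ of Section~\ref{ss:trees}. The maps $\Phi\colon\bar R(V)\to\Omega(X(1))$ and $\Phi'\colon\bar R(V')\to\Omega(X'(1))$ are quasi-isomorphisms. So the arity one part of \eqref{eq:htpy} identifies the arrow $f|_V$ with $\Omega(W)\to\Omega(\p W)$. Thus $f$ is a map of arrows from $V\to B$ to a model of $\Omega(W)\to\Omega(\p W)$.

\emph{Step 3: the fundamental class.} Let $\gamma\in\Graphs_V(2)$ be the single edge. Then $d_Z\gamma$ is an element of $V\otimes V$ of degree $n$. Since $V$ vanishes above degree $n-3$, its first tensor factors have degree at least $3$. Consider a family of configurations on which the first point factors through a contractible space. There these factors have primitives that are unique up to exact forms. Using them to correct the image of $\gamma$, we obtain a natural cohomology class of degree $n-1$.

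Fix an interior point $w\in W$. The homotopy fiber of $X(2)\to X(1)$ over $w$ is $W\setminus w$, so we get a class $\tau_w\in H^{n-1}(W\setminus w)$. By compatibility with the coaction, its integral over a small sphere around $w$ is $\lambda_0=\int_{\sE(2)}\alpha(\gamma)$. This number is nonzero and independent of $w$. The small sphere is homologous to $\p W$, so $\int_{\p W}\tau_w=\lambda_0$.

On $X(1)\times X'(1)$ we have $\Phi''(\gamma)=0$. Hence $\Phi''\phi_x(\gamma)$ is given there by the component of $x(\gamma)$ in $V\otimes V'$. This component is the linear part $f_1$ of $f$ on $V^*[1-n]$. So \eqref{eq:htpy} gives
\[
\tau_w|_{\p W}=\pm f_1(\mathrm{ev}_w),\qquad\mathrm{ev}_w\in(V^0)^*=B^{n-1},
\]
with a universal sign. The elements $\mathrm{ev}_w$ span $B^{n-1}$. Therefore $\int_{\p W}f_1(b)=\pm\lambda_0\langle1,b\rangle$ for all $b\in B^{n-1}$.

Finally, $f$ induces an $H(W)$-linear map on cones, $B/V\to H^{*+1}(W,\p W)$. Both sides are in perfect duality with $H(W)$, by multiplication followed by the functional in top degree. We have just seen that the map respects these functionals up to $\pm\lambda_0$. So it is an isomorphism, and $f$ is a quasi-isomorphism by the five lemma.
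\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Cyclic models exist by Proposition~\ref{prop:boundary}, and lifts exist by Corollary~\ref{cor:lift}. Let $Z\in\fg_V$ be any lift of any cyclic model, and let $Z^{\mathrm{geo}}$ be the element of Proposition~\ref{prop:boundary}.

Multiplying the weight $w$ part by $t^w$, for $t\in\Q^\times$, is an automorphism of $\fg_V$. The same formula is an isomorphism between the corresponding curved $L_\infty$-algebras. On the cyclic model it rescales $V^*[1-n]$, and hence $\lambda$. So we may assume that $Z$ and $Z^{\mathrm{geo}}$ have the same constant $\lambda$.

We claim that $Z$ then has a realization. This property is invariant under gauge equivalence. Indeed, for $\xi\in\fg_V^+$ of degree zero, $\exp D_\xi$ is an automorphism of the graded Hopf comodule $\Graphs_V$ that fixes the legs at external vertices.

Split the complex $V$ as the sum of $H=H(W)$ and an acyclic complex. After twisting by $d_V$, the inclusion $\fg_H^+\to\fg_V^+$ is a quasi-isomorphism on the graded pieces of the size filtration. So $Z$ is gauge equivalent to $d_V+Z_H$ with $Z_H\in\fg_H^+$. The element $Z_H$ lifts a cyclic model on $H$ with the same $\lambda$. By Proposition~\ref{prop:unique} and Corollary~\ref{cor:lift} it is gauge equivalent to $Z^{\mathrm{geo}}$, so it has a realization. Composing with the projection $\Graphs_V\to\Graphs_H$ gives a realization of $d_V+Z_H$. This proves the claim.

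The theorem is now the case $U=0$ of Proposition~\ref{prop:map}.\qed

\subsection{Proof of Theorem~\ref{thm:rat}}
The spaces $\sE(S)$ are simply connected. So $\pi_t=\pi_t\sE(-)$ is a presheaf of finitely generated abelian groups on $\Fin$, and the objectwise Postnikov tower of $\sE$ consists of principal fibrations \cite[Section 7.2.2]{Lu}. Put $Y_t=\Map^h(E_W,\tau_{\le t}\sE)$. We get fiber sequences
\[
Y_t\to Y_{t-1}\to F_t=\Map^h\bigl(E_W,K(\pi_t,t+1)\bigr).
\]
These map to the corresponding sequences for $\sE^\Q$, whose coefficients are $\pi_t\otimes\Q$.

Choose a finite simplicial set $T_\bullet\simeq W$ of dimension at most $h$. The presheaf $S\mapsto T_\bullet^S$ on $\Fin$ is the homotopy colimit of the presheaves represented by the sets $T_q$. So \eqref{eq:ind} gives
\[
\pi_jF_t=H^{t+1-j}\bigl(\pi_t(T_\bullet)\bigr),
\]
the cohomology of a cosimplicial abelian group. These groups are finitely generated and commute with tensoring by $\Q$.

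We now argue by induction on $t$, using the standard properties of nilpotent spaces \cite{HMR}. The components of $Y_t$ are nilpotent of finite type, and they are rationalized by the map to the rational tower. The components of $Y_t$ over a given component of $Y_{t-1}$, if there are any, form a torsor under the cokernel of $\pi_1Y_{t-1}\to\pi_1F_t$. This is a finitely generated abelian group, and its counterpart in the rational tower is its tensor product with $\Q$. So the map on $\pi_0$ stays finite-to-one.

It remains to show that the connectivity of $F_t$ tends to infinity. Let $k=\lceil t/(n-2)\rceil$. An element of $\pi_t\Conf_S(\R^n)$ that is killed by forgetting any one point comes from a wedge of $|S|-1$ spheres $S^{n-1}$, and it is killed by collapsing any one of them. By Hilton's theorem it vanishes if $t\le(|S|-1)(n-2)$. By induction on $|S|$, an element of $\pi_t(S)$ is therefore zero if it vanishes on all subsets with at most $k$ elements.

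Each simplex in $T_q$ lies in the image of all but at most $h$ of the $q$ degeneracies $T_{q-1}\to T_q$. If $q>kh$, any $k$ simplices lie in the image of a common degeneracy. A normalized cochain then vanishes on all subsets of $T_q$ with at most $k$ elements, so it is zero. Thus $\pi_jF_t=0$ for $j<t+1-kh$. This bound tends to infinity because $h\le n-3$. The same holds rationally, and the theorem follows by passing to the limit.\qed

\section{Examples and applications}\label{sec:examples}

\subsection{Strict models}
Let $B$ be a finite dimensional, non-negatively graded dg commutative algebra with a closed trace $\int_B$ on $B^{n-1}$ whose pairing is nondegenerate. Let $A\subset B$ be a Lagrangian dg subalgebra concentrated in degrees $\le n-3$. Suppose that $A\to B$ models $\Omega(W)\to\Omega(\p W)$, with $\int_B$ as fundamental class. A Lagrangian complement identifies $B$ with $A\oplus A^*[1-n]$, so this is a cyclic model.

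Let $\sigma\in A\otimes B$ be the copairing between $A$ and its complement. Define $Z\in\fg_A$ as follows. On a leg it is $d_A$, and on the edge it is $\pm d\sigma\in A\otimes A$. On the corolla with $k\ge1$ hairs and with legs $a_1,\dots,a_j$ it is
\begin{equation}\label{eq:corolla}
\pm\Bigl(\id^{\otimes k}\otimes\int_B\Bigr)\bigl(\sigma_{10}\cdots\sigma_{k0}\,(a_1\cdots a_j)_0\bigr)\in A^{\otimes k}.
\end{equation}
The product is taken in $A^{\otimes k}\otimes B$, and the index $0$ refers to the factor $B$. On all other graphs $Z$ is zero. The signs are those of Section~\ref{ss:trees}: as a function on trees with leaves in $B$, the element $Z$ sends a corolla to $\int_Bb_1\cdots b_r$.

\begin{prop}\label{prop:strict}
The element $Z$ is a lift of this cyclic model.
\end{prop}

\begin{proof}
Modulo loops, the Maurer--Cartan equation says that $B$ is a cyclic dg commutative algebra. A term with loops arises in one of two ways. If both ends of the edge are glued to a corolla, the term contains the product of the two factors of $d\sigma$, which lies in $A^n=0$. If at least two outputs of a corolla are glued to another corolla, the term contains $\sigma^2\in A\otimes B$. This has degree $2n-2$, while $A\otimes B$ vanishes above degree $2n-4$.
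\end{proof}

\subsection{Disc bundles}
We prove parts (a) and (b) of Theorem~\ref{thm:kappa}. Let $W=D(\nu)$. Its handle dimension is at most $n-3$ by hypothesis.

If $\nu$ is oriented, the sphere bundle $S(\nu)$ has the following standard model over a model $A$ of $M$, with $|y|=c-1$:
\begin{equation}\label{eq:sphere}
A\oplus Ay,\qquad
\begin{cases}dy=\pm\kappa,\quad y^2=0,& c\text{ even},\\ dy=0,\quad y^2=\kappa/4,& c\text{ odd}.\end{cases}
\end{equation}
For $c$ odd, $y$ is half the Euler class of the vertical tangent bundle, and the square of that Euler class is the top Pontryagin class. The model is natural for restriction to $\p M$. If $\nu$ is not oriented, we apply it equivariantly on the orientation cover, with the involution acting on $y$ by $-1$, and take invariants.

\emph{Proof of (b).} Take $B=A\oplus Ay$ with $\int_B(a+a'y)=\int_Aa'$. Then $A$ and $Ay$ are Lagrangian, and $\sigma=\pm\Delta^{(2)}(1)\cdot y$. If $c$ is even, then $d\sigma=\pm\Delta^{(2)}(\kappa)$, and \eqref{eq:corolla} vanishes for $k\ge2$. If $c$ is odd, then $d\sigma=0$, and \eqref{eq:corolla} vanishes for even $k$. For $k=2s+1$ it equals $\pm\Delta^{(2s+1)}((\kappa/4)^sa_1\cdots a_j)$. Now apply Proposition~\ref{prop:strict}.\qed

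\emph{Proof of (a).} Let $A=\Omega(M)$. We can represent $\kappa$ by zero, so \eqref{eq:sphere} becomes a square-zero extension. Since $\p W=S(\nu)\cup D(\nu|_{\p M})$, a model of $\p W$ over $A$ is the square-zero extension
\[
A\ltimes\Omega(M,\p M;\Q^{\mathrm{or}})\,y.
\]
Integration over $M$ maps this quasi-isomorphically to $A\ltimes A^*[1-n]$, compatibly with the fundamental class.

Transfer the product of $A$ to a homotopy commutative structure on $V=H(M)$. This structure is a Maurer--Cartan element $Z\in\fg_V$ of weight zero, and the structure it induces on $B$ is $V\ltimes V^*[1-n]$. A strict quasi-isomorphism $A_1\to A_2$ gives quasi-isomorphisms
\[
A_1\ltimes A_1^*[1-n]\leftarrow A_1\ltimes A_2^*[1-n]\to A_2\ltimes A_2^*[1-n].
\]
Applying this along a zigzag from $V$ to $A$ shows that $Z$ lifts a cyclic model of $(W,\p W)$. The algebra $\HGC_{V,n}^Z$ is the hairy graph complex of the homotopy commutative algebra $V$. By \cite[Section 3.4]{FTW} it is equivalent to the hairy graph complex of any Sullivan model of $M$.\qed

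\subsection{Four-manifolds in $\R^7$}\label{ss:four}
Let $M$ be a closed simply connected oriented $4$-manifold immersed in $\R^7$. It is formal, so we take $A=H(M)$, with top class $t$. Here $c=3$ and
\[
\int_M\kappa=-\int_Mp_1(TM)=-3\,\mathrm{sign}(M).
\]
The edge component of an element $x$ of degree zero has the form $x_2=t\otimes u-u\otimes t$ with $u\in H^2(M)$. By \eqref{eq:U} and \eqref{eq:corolla}, the tripod component of $\mU(x)$ is, up to sign,
\begin{equation}\label{eq:tripod}
\Bigl(\id^{\otimes3}\otimes\int_B\Bigr)\prod_{i=1}^3(\sigma+x_2)_{i0}.
\end{equation}
The coefficient of $t\otimes t\otimes t$ is $\int_B(y+u)^3=\int_M(\kappa/4+3u^2)$. So the Maurer--Cartan equation gives
\[
\int_M(2u)^2=\mathrm{sign}(M).
\]
This is the equation that a characteristic class must satisfy in the embedding criterion of Bo\'echat and Haefliger \cite{BH}. Without the curvature one would get $u^2=0$, as in the example $S^2\times S^2$ of \cite{FTW}.

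\emph{Proof of Theorem~\ref{thm:kappa}(c).} Let $M=\CP^2$, embedded in $\R^7$, with $A=\Q[a]/a^3$ and $t=a^2$. By \eqref{eq:degree}, the hairy graph complex is finite dimensional in each degree. In degree zero it is spanned by the edge above and by the unitrivalent tree with four hairs labelled $t$.

In the undeformed algebra $\HGC_{A,7}$, a Maurer--Cartan element has $u=0$. The remaining tree is a multiple of the boundary of the four-valent corolla, and $t^2=0$, so it is gauge trivial. The conclusion of (a) would therefore give $\pi_4\otimes\Q\cong H_4(\HGC_{A,7})$ for every component.

In the deformed algebra, every Maurer--Cartan element $x$ has $u=\pm a/2$. Filter the complex twisted by $x$ by weight. The associated graded complex is $\HGC_{A,7}$. The edge $a\otimes1-1\otimes a$ is a nonzero homology class of this complex, of homological degree $4$ and weight one.

The tripod component of its twisted differential is the derivative of \eqref{eq:tripod} in this direction. In it, the coefficient of $t\otimes t\otimes1$ is
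\[
\pm\int_B(y+u)^2a=\pm2\int_Mua\ne0.
\]
No boundary in $\HGC_{A,7}$ has a tripod component. So the first differential of the weight spectral sequence is nonzero on this class. By Corollary~\ref{cor:main}, every component of $\Embbar(\CP^2,\R^7)$ satisfies
\[
\dim\pi_4\otimes\Q<\dim H_4(\HGC_{A,7}).\tag*{\qed}
\]

\end{document}
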